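\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{letterprop}[letterthm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\findim}{\operatorname{findim}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sAus}{\operatorname{\underline{Aus}}}
\newcommand{\pstab}[1]{\underline{P}_{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gordim}{\operatorname{Gordim}}
\newcommand{\fingordim}{\operatorname{finGordim}}
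\newcommand{\height}{\operatorname{ht}}
\newcommand{\idim}{\operatorname{idim}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[Gorenstein dimensions via reduced lengths]{Gorenstein dimensions for stable
Auslander algebras of Nakayama algebras via reduced lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a Nakayama algebra of infinite global dimension. Giatagantzidis,
Hartung, Jain, Marczinzik, Rubey and Schmitz showed that the finitistic
Gorenstein dimension of the stable Auslander algebra of $A$ is the even one of the
numbers $3\findim A$ and $3\findim A+1$, and they read $\findim A$ off the
coresolution forest. We give a short, self-contained proof of both statements.
It replaces the geometry of the forest by an additive function on modules and a
rotation of short exact sequences. The same tools give short proofs of their
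results on simple modules and on left-right symmetry.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A$ be a representation-finite algebra and $X$ the direct sum of its
indecomposable modules. In their work on stable equivalence, Auslander and Reiten
\cite{AR} described the projective and the injective modules over the
\emph{stable Auslander algebra} $\sAus(A)=\underline{\End}_A(X)$. The
indecomposable projective ones have the form $\pstab M=\underline{\Hom}_A(X,M)$,
and a long exact Ext-sequence provides an injective coresolution for each of them.

Giatagantzidis, Hartung, Jain, Marczinzik, Rubey and Schmitz \cite{GHJ} recently
analyzed these coresolutions for Nakayama algebras. To state their result, they
defined the \emph{finitistic Gorenstein dimension} $\fingordim R$ of a ring $R$ as
the supremum of the finite injective dimensions of finitely generated projective
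$R$-modules. The purpose of this paper is to give a simpler proof of their main
theorem, whose combinatorial terms are recalled in Section~\ref{subsec:height}:

\begin{letterthm}[\cite{GHJ}]\label{thm:A}
Let $A$ be a Nakayama algebra of infinite global dimension and $f=\findim A$. Then
\[
  \fingordim\sAus(A)=
  \begin{cases}
    3f,&\text{if $f$ is even,}\\
    3f+1,&\text{if $f$ is odd.}
  \end{cases}
\]
Moreover, $f=2\height(A)$ if the coresolution forest of $A$ has a non-left vertex
of maximum height, and $f=2\height(A)-1$ otherwise.
\end{letterthm}

The remaining main results of \cite{GHJ} follow with little extra work, so we
include them:

\begin{lettercor}[\cite{GHJ}]\label{cor:B}
If $A$ is an Iwanaga--Gorenstein Nakayama algebra of infinite global dimension,
then $\sAus(A)$ is Iwanaga--Gorenstein of Gorenstein dimension $3\gordim A$.
\end{lettercor}

\begin{letterprop}[\cite{GHJ}]\label{prop:C}
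For a Nakayama algebra $A$, the number $\fingordim\sAus(A)$ is the maximum of
$\idim\pstab S$ over the non-projective simple $A$-modules $S$.
\end{letterprop}

\begin{letterthm}[\cite{GHJ}]\label{thm:D}
For a Nakayama algebra $A$, the algebras $\sAus(A)$ and $\sAus(A)^{\op}$ have the
same Gorenstein dimension and the same finitistic Gorenstein dimension.
\end{letterthm}

The proof of Theorem~\ref{thm:A} in \cite{GHJ} embeds the coresolution forest in
the plane by means of a level function, locates the projective modules in it, and
compares three distances case by case. It also quotes Sen's theorem
$\findim A=\findim A^{\op}$ \cite{Se}. We need neither levels nor distances, and
Sen's theorem is proved along the way.

Our argument has two ingredients. The first is an additive function on
$A$-modules, the \emph{reduced length}, which detects whether an injective
dimension is odd, even or infinite. One inequality for it yields a simple module
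$S$ such that one of $S$ and its projective cover has injective dimension $f$,
while the other has infinite injective dimension. The second is a rotation of
short exact sequences of uniserial modules. It shows at once that the coresolution
of Auslander and Reiten is minimal and that $\idim\pstab M$ is never odd. The
upper bound in Theorem~\ref{thm:A} then follows from parity, and $\pstab S$ attains
it. The only facts quoted in this proof are the standard descriptions of modules
in Section~\ref{sec:prelim}.

Several intermediate statements are known, and our contribution lies in their
proofs and in the way they are combined. The coresolution function goes back to
Gustafson \cite{G}, and its relation to the parity of homological dimensions to
Madsen \cite{Ma}. Closest to our approach is Ringel's paper \cite{Ri}, which uses
monotone endofunctions of $\Z$ in its Appendix~A. Lemmas~\ref{lem:simple}
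and~\ref{lem:findim}, and the existence of the above module $S$, are found there up
to duality \cite[3.6, 3.7]{Ri}, where they are derived from Madsen's results and
the delooping level of G\'elinas \cite{Ge}. The reduced length is akin to Shen's
count of composition factors on cycles of the resolution quiver
\cite[Sections~3 and~4]{Sh}, and to the reduction to self-injective algebras by
Chen and Ye \cite{CY}. For finite global dimension, the dual of the enumeration in
Section~\ref{subsec:length} appears in \cite[Lemma~3.7]{HSZ}. The statements of
Propositions~\ref{prop:three}, \ref{prop:height} and~\ref{prop:finite} come from
\cite{GHJ}.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:idim} develops the two ingredients and computes $\findim A$. The
proof of Theorem~\ref{thm:A} is completed in Section~\ref{subsec:main}, and the
rest of Section~\ref{sec:main} treats Proposition~\ref{prop:C} and
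Theorem~\ref{thm:D}. Section~\ref{sec:examples} contains two examples.

\section{Preliminaries}\label{sec:prelim}

Algebras are finite-dimensional over a field, modules are finitely generated right
modules, and $D$ is the standard duality. We write $P(M)$, $I(M)$, $\Omega M$ and
$\Sigma M$ for the projective cover, injective envelope, syzygy and cosyzygy of
$M$.

\subsection{Homological dimensions}

The \emph{finitistic dimension} $\findim A$ is the supremum of the finite
projective dimensions of $A$-modules. By duality, $\findim A^{\op}$ is the supremum
of their finite injective dimensions. For representation-finite $A$, both suprema
are attained at indecomposable modules. The \emph{Gorenstein dimension} is
$\gordim A=\idim A_A$, and $A$ is \emph{Iwanaga--Gorenstein} if $\gordim A$ and
$\gordim A^{\op}$ are finite.

\subsection{Nakayama algebras}

From now on $A$ is a Nakayama algebra; see \cite[Chapter~V]{ASS} for the facts
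below. As in \cite{GHJ}, it is connected, not semisimple, and given by a bound
linear or cyclic quiver with $n$ vertices and arrows $i\to i+1$. We index the
simple modules $S_i$ by integers read modulo $n$, and let $d_i$ be the length of
$I(S_i)$. The \emph{coresolution function} is
\[
  \psi\colon\Z\to\Z,\qquad \psi(i)=i-d_i .
\]
It is order preserving because $d_{i+1}\le d_i+1$, and it satisfies $\psi(i)<i$
and $\psi(i+n)=\psi(i)+n$. Let $g(a)$ be the largest integer $b$ with
$\psi(b)\le a$, so that
\begin{equation}\label{eq:adj}
  \psi(b)\le a\iff b\le g(a).
\end{equation}

For $\psi(b)\le a\le b$, let $M(a,b]$ be the submodule of length $b-a$ of
$I(S_b)$. It is uniserial with composition factors $S_{a+1},\dots,S_b$ from top to
socle, and it is zero if $a=b$. Every indecomposable module has this form, and for
$M=M(a,b]\ne0$ we have
\[
  \Sigma M=M(\psi(b),a],\qquad P(M)=M(a,g(a)],\qquad \Omega M=M(b,g(a)].
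\]

\subsection{Stable Auslander algebras}

We use the following description of projective and injective modules.

\begin{theorem}[\cite{AR}]\label{thm:AR}
Up to isomorphism:
\begin{enumerate}
\item $M\mapsto\pstab M$ is a bijection from the indecomposable non-projective
$A$-modules to the indecomposable projective $\sAus(A)$-modules;
\item $N\mapsto\Ext^1_A(X,N)$ is a bijection from the indecomposable non-injective
$A$-modules to the indecomposable injective $\sAus(A)$-modules.
\end{enumerate}
\end{theorem}

Part (1) is the usual description of the projective modules over an endomorphism
ring. Part (2) follows from its analog for left modules and the Auslander--Reiten
formula $\Ext^1_A(X,N)\cong D\underline{\Hom}_A(\tau^{-1}N,X)$
\cite[Theorem~IV.2.13]{ASS}. We also recall that the transpose duality gives
$\sAus(A)^{\op}\cong\sAus(A^{\op})$.

\section{Injective dimensions via reduced lengths}\label{sec:idim}

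In this section, we determine injective dimensions first over $A$ and then over
$\sAus(A)$. The global dimension of $A$ is arbitrary unless specified.

\subsection{The reduced length}\label{subsec:length}

The sets $\Z\supseteq\psi(\Z)\supseteq\psi^2(\Z)\supseteq\cdots$ are unions of
residue classes modulo $n$. Hence there is a least $h\ge0$ such that
$V=\psi^h(\Z)$ satisfies $\psi(V)=V$. The map $\psi$ permutes the finitely many
residue classes in $V$, so it restricts to an order preserving bijection of $V$.
Writing $V=\{\cdots<v_0<v_1<\cdots\}$, we obtain an integer $r\ge1$ with
$\psi(v_i)=v_{i-r}$ for all $i$.

Define $\pi\colon\Z\to\Z$ by $\psi^h(x)=\psi^h(v_{\pi(x)})$. This map is order
preserving and surjective, so $\pi(x+1)-\pi(x)\in\{0,1\}$. By construction,
\begin{equation}\label{eq:pi}
  \pi(\psi(x))=\pi(x)-r,\qquad\text{and}\qquad
  \pi(x)=\pi(y)\iff\psi^h(x)=\psi^h(y).
\end{equation}

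\begin{definition}
The \emph{reduced length} of $M=M(a,b]$ is $\lambda(M)=\pi(b)-\pi(a)$.
\end{definition}

This does not change when $a$ and $b$ are both shifted by $n$. We have
$0\le\lambda(M)\le r$, since $\psi(b)\le a\le b$. For $M\neq0$, we also have
\[
  \lambda(P(M))=\lambda(M)+\lambda(\Omega M),\qquad
  \lambda(\Sigma M)=r-\lambda(M).
\]
The two extreme values of $\lambda$ characterize finite injective dimension:

\begin{lemma}\label{lem:length}
Let $M=M(a,b]$ be indecomposable. Then $\idim M$ is odd if $\lambda(M)=0$, even if
$\lambda(M)=r$, and infinite otherwise. If it is finite, then it is at most $2h$.
If it is odd, then it equals $2m-1$ for the least $m$ with $\psi^m(a)=\psi^m(b)$.
\end{lemma}

\begin{proof}
Up to and including the first one that vanishes, the cosyzygies of $M$ are
\begin{equation}\label{eq:cosyz}
  \Sigma^{2m}M=M(\psi^m(a),\psi^m(b)],\qquad
  \Sigma^{2m+1}M=M(\psi^{m+1}(b),\psi^m(a)].
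\end{equation}
Their reduced lengths are alternately $\lambda(M)$ and $r-\lambda(M)$. Thus an odd
injective dimension forces $\lambda(M)=0$, and an even one forces $\lambda(M)=r$.
Conversely, by \eqref{eq:pi}, $\lambda(M)=0$ gives $\psi^h(a)=\psi^h(b)$, and
$\lambda(M)=r$ gives $\psi^h(a)=\psi^{h+1}(b)$. In both cases
$\Sigma^{2h+1}M=0$. The last assertion is read off from \eqref{eq:cosyz}.
\end{proof}

We apply this to a simple module and its projective cover:

\begin{lemma}\label{lem:simple}
Let $S$ be a simple $A$-module.
\begin{enumerate}
\item At least one of $\idim S$ and $\idim P(S)$ is finite.
\item If $\gldim A=\infty$, then $S$ is not projective, $\idim S$ is odd or
infinite, and $\idim P(S)$ is even or infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S=M(a,a+1]$ and $c=g(a)$. The maximality of $c$ gives $a+1\le\psi(c+1)$.
Applying $\pi$, we get $\pi(a+1)\le\pi(c+1)-r\le\pi(c)+1-r$, that is,
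\begin{equation}\label{eq:key}
  \lambda(\Omega S)\ge r-1 .
\end{equation}
Hence $\lambda(S)=0$ or $\lambda(P(S))=r$, and (1) follows from
Lemma~\ref{lem:length}.

By the same lemma, $r=1$ implies $\gldim A<\infty$. So $r\ge2$ in (2). Then
$\lambda(S)\le1<r$, and \eqref{eq:key} shows that $\Omega S\ne0$ and
$\lambda(P(S))>0$. Lemma~\ref{lem:length} gives the parities.
\end{proof}

\subsection{Rotating short exact sequences}

We now pass to $\sAus(A)$. In the next proof, a single induction gives both the
minimality of the coresolution and the parity of its length.

\begin{proposition}\label{prop:three}
For every indecomposable non-projective $A$-module $M$,
\[
  \idim\pstab M=\min\{3\idim\Omega M-1,\ 3\idim P(M),\ 3\idim M+1\},
\]
and this number is even or infinite.
\end{proposition}

\begin{proof}
Put $N_0=\Omega M$, $N_1=P(M)$, $N_2=M$ and $N_{j+3}=\Sigma N_j$, and let
$E^j=\Ext^1_A(X,N_j)$. Applying $\Hom_A(X,-)$ to $0\to N_0\to N_1\to N_2\to0$ and
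shifting dimensions gives the exact sequence of Auslander and Reiten
\[
  0\to\pstab M\to E^0\to E^1\to E^2\to\cdots .
\]
Let $t\le\infty$ be the first index such that $N_t$ is injective. The minimum in
the statement is $t-1$. We must show that $t$ is not even and that
$\idim\pstab M=t-1$.

We claim that for every even integer $j$ with $0\le j\le t$ there is an exact
sequence
\[
  0\to N_j\to N_{j+1}\to N_{j+2}\to0
\]
of nonzero uniserial modules. This is clear for $j=0$. Given the sequence for $j$,
the modules $N_j\subset N_{j+1}$ have the same uniserial injective envelope $I$. If
$j+2\le t$, then $N_{j+1}\neq I$, and the sequence for $j+2$ is
\[
  0\to N_{j+1}/N_j\to I/N_j\to I/N_{j+1}\to0 .
\]
This proves the claim. None of these sequences splits, so none begins with an
injective module. Hence $t$ is not even.

Now let $j<t$. By the claim, $N_j$ and $N_{j+1}$ are indecomposable of different
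lengths. By Theorem~\ref{thm:AR}, the module $E^j$ is indecomposable injective and
is not isomorphic to a direct summand of $E^{j+1}$. So $E^j\to E^{j+1}$ has a
nonzero kernel, and $E^j$ is the injective envelope of that kernel. Since $E^t=0$
when $t$ is finite, the $E^j$ with $j<t$ form a minimal injective coresolution of
$\pstab M$.
\end{proof}

\subsection{The finitistic dimension and the height}\label{subsec:height}

The following lemma is due to Sen \cite{Se} and Ringel \cite[3.7]{Ri}. The proof is
Ringel's, with the delooping level left out.

\begin{lemma}\label{lem:findim}
We have $\findim A=\findim A^{\op}$, and this number is equal to
$\min\{\idim S,\idim P(S)\}$ for some simple module $S$.
\end{lemma}

\begin{proof}
Let $f=\findim A$. Choose $N$ with $\pdim N=f$ and a simple module $S$ with
$\Ext^f_A(N,S)\ne0$. Since $\Ext^{f+1}_A(N,\Omega S)=0$, also
$\Ext^f_A(N,P(S))\ne0$. Together with Lemma~\ref{lem:simple}(1), this gives
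\[
  \findim A\le\min\{\idim S,\idim P(S)\}\le\findim A^{\op}.
\]
The same inequality for $A^{\op}$ forces equality.
\end{proof}

Next we recall the terminology of \cite{GHJ}. The \emph{coresolution forest} has
vertex set $\Z$ and edges $x\to\psi(x)$. Its \emph{vertebrae}, the vertices on
doubly infinite paths, are the elements of $V$. There are $r$ such paths, one in
each component. The \emph{floors} are the fibers of $\pi$, so the floor of $x$
contains exactly one vertebra $v=v_{\pi(x)}$. The vertex $x$ is \emph{left} if
$x<v$. Its \emph{height} $\height(x)$ is the least $m$ with $\psi^m(x)\in V$, or
equivalently with $\psi^m(x)=\psi^m(v)$. The maximum height is $\height(A)=h$.

\begin{proposition}\label{prop:height}
If some vertex of height $h$ is not left, then $\findim A=2h$. Otherwise,
$\findim A=2h-1$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:findim} and~\ref{lem:length}, $f=\findim A$ is the largest finite
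injective dimension, and $f\le2h$. If $h=0$, then $f=0$ and no vertex is left. So
let $h\ge1$.

Let $x$ have height $h$ and put $v=v_{\pi(x)}$. Both $\psi(x)$ and $\psi(v)$ are
smaller than $x$ and $v$, by \eqref{eq:pi}. Hence one of $M(x,v]$ and $M(v,x]$ is
defined and nonzero. Its injective dimension is $2h-1$ by Lemma~\ref{lem:length},
so $f\ge2h-1$. If $x$ is not left, then this module is
$M(v,x]=\Sigma M(x,v_{\pi(x)+r}]$, and so $f=2h$.

Conversely, suppose that $\idim M(a,b]=2h$. The last nonzero cosyzygy has reduced
length $r$, so the preceding one, $M(\psi^h(b),\psi^{h-1}(a)]$, is nonzero of
reduced length $0$. Thus $\psi^{h-1}(a)$ is larger than the vertebra $\psi^h(b)$ of
its floor. It follows that $a$ has height $h$ and, as $\psi$ is order preserving,
that $a$ is not left.
\end{proof}

\section{Proofs of main results}\label{sec:main}

\subsection{The finitistic Gorenstein dimension}\label{subsec:main}

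It remains to combine the results of the previous section.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The second assertion is Proposition~\ref{prop:height}. For the first, let $e$ be
the even one of $3f$ and $3f+1$. By Lemma~\ref{lem:findim}, every finite injective
dimension over $A$ is at most $f$. So if $\idim\pstab M$ is finite, then it is even
and at most $3f+1$ by Proposition~\ref{prop:three}. Hence
$\fingordim\sAus(A)\le e$, provided some $\idim\pstab M$ is finite.

Take $S$ as in Lemma~\ref{lem:findim}. By Lemma~\ref{lem:simple}(2), it is not
projective, and $\idim S$ and $\idim P(S)$ cannot both equal $f$. So one of them is
$f$, and the other is larger and therefore infinite. The sequence
$0\to\Omega S\to P(S)\to S\to0$ then gives $\idim\Omega S=\infty$. By
Proposition~\ref{prop:three}, $\idim\pstab S$ is $3f$ or $3f+1$ and is even. Thus
$\idim\pstab S=e$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
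Theorem~\ref{thm:A}, Proposition~\ref{prop:three} and Lemma~\ref{lem:findim} give
\[
  3f\le\fingordim\sAus(A)\le\gordim\sAus(A)\le3\gordim A\le3f .
\]
So equality holds throughout, and the same applies to $A^{\op}$.
\end{proof}

\begin{remark}
As in \cite[Section~4.1]{GHJ}, one can locate $S$ in the forest. Let
$\gldim A=\infty$ and $h\ge1$; for $h=0$, any simple module works. Choose a vertex
$a$ of height $h$, non-left if possible, and largest in its floor with these
properties. Put $S=S_{a+1}$ and $u=\psi(g(a))$, so that $\Sigma P(S)=M(u,a]$ and
$\height(u)<h$. Within a floor, heights weakly increase as one moves away from the
vertebra.

If $a$ is not left, it is therefore the largest vertex of its floor. Then
$\lambda(S)=1$ and $\lambda(P(S))=r$, and Lemma~\ref{lem:length} gives
$\idim S=\infty$ and $\idim P(S)=1+\idim M(u,a]=2h$. If $a$ is left, then $a+1$
lies in its floor and has smaller height, while $u$ lies in another floor. Then
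$\idim S=2h-1$ and $\idim P(S)=\infty$. In both cases $S$ is as in
Lemma~\ref{lem:findim}.
\end{remark}

\subsection{Simple modules}

For $\gldim A=\infty$, the proof of Theorem~\ref{thm:A} already produced a simple
module attaining the maximum. For $\gldim A<\infty$, we use the \emph{climbing
sequence} of \cite{GHJ}. For a non-projective $M=M(a,b]$, this is the weakly
decreasing sequence
\[
  x_0=g(a),\qquad x_1=b,\qquad x_2=a,\qquad x_{j+3}=\psi(x_j).
\]
Up to index $t$, the modules in the proof of Proposition~\ref{prop:three} are
$N_{2i}=M(x_{i+1},x_i]$ and $N_{2i+1}=M(x_{i+2},x_i]$. The latter is injective if
and only if $x_{i+2}=x_{i+3}$. Hence $\idim\pstab M=2(\ell-2)$, where $\ell$ is the
first index with $x_\ell=x_{\ell+1}$.

\begin{proof}[Proof of Proposition~\ref{prop:C}]
Every $\idim\pstab S$ is finite by Lemma~\ref{lem:simple}(1) and
Proposition~\ref{prop:three}. So it suffices to assume $\gldim A<\infty$ and to
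find, for a given $M$, a non-projective simple module $S$ with
$\idim\pstab S\ge\idim\pstab M$. Here $\ell$ is finite, and we may assume
$\ell\ge3$, since otherwise $\idim\pstab M=0$.

Define $y_j$ for all integers $j<\ell$ by $y_j=x_{j+1}$ if $j\ge\ell-3$, and
$y_j=g(y_{j+3})$ otherwise. Descending induction using \eqref{eq:adj} gives
\[
  y_{-1}\ge x_0>y_0\ge x_1>y_1\ge\dots\ge x_{\ell-1}>y_{\ell-1}\ge x_\ell .
\]
As $g$ is order preserving, the whole sequence $(y_j)$ is weakly decreasing. It is
not strictly decreasing, for otherwise the syzygies $M(y_0,y_{-2}]$,
$M(y_{-2},y_{-3}]$, $M(y_{-3},y_{-5}],\dots$ of $M(y_1,y_0]$ would all be nonzero.
Let $k$ be the largest index with $y_{k-1}=y_k$, so that $k\le-1$.

Put $a'=y_{k+2}$ and $S=M(a',a'+1]$. Then $g(a')=y_k>y_{k+1}\ge a'+1$, so $S$ is
not projective. Its climbing sequence $(x'_j)$ begins with $y_k$, $a'+1$, $a'$.
Hence
\[
  y_{k+j}\ge x'_j\qquad\text{and}\qquad x'_j>y_{k+j+1}
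\]
for $j=0,1,2$. By \eqref{eq:adj}, each inequality passes from $j$ to $j+3$ as long
as its terms are defined. Since $k\le-1$, we obtain $x'_j>y_{k+j+1}\ge x'_{j+1}$
for $0\le j<\ell$. Therefore $\idim\pstab S\ge2(\ell-2)=\idim\pstab M$.
\end{proof}

\subsection{Gorenstein symmetry}

We first decide when $\gordim\sAus(A)$ is infinite. Recall that $r$ is the number
of components of the coresolution forest.

\begin{proposition}\label{prop:finite}
The following are equivalent:
\begin{enumerate}
\item $\gordim\sAus(A)=\infty$;
\item $r\ge3$ and $\gordim A=\infty$;
\item $r\ge3$ and the coresolution forest has a left vertex.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)$\Leftrightarrow$(2): By Proposition~\ref{prop:three} and
Lemma~\ref{lem:length}, $\idim\pstab M$ is infinite if and only if
$0<\lambda(M)<\lambda(P(M))<r$. This forces $r\ge3$ and $\idim P(M)=\infty$.
Conversely, let $r\ge3$ and let $P$ be indecomposable projective with
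$\idim P=\infty$. Then $\lambda(P)=r-1\ge2$ by \eqref{eq:key}. As $\pi$ grows in
steps of at most one, $P$ has a quotient $M$ with $\lambda(M)=1$.

(2)$\Leftrightarrow$(3): Let $r\ge3$. By \eqref{eq:key} and
Lemma~\ref{lem:length}, $M(a,g(a)]$ has finite injective dimension if and only if
$u=\psi(g(a))$ lies in the floor of $a$. Note that $u$ is the largest element of
$\psi(\Z)$ not exceeding $a$. If $a$ is not left, then $v_{\pi(a)}\le u\le a$, so
$u$ lies in that floor. Now let $a$ have the largest height among the left
vertices. If $u$ were in its floor, then $u$ would be left of height at least
$\height(a)$, and $g(a)$ would be a left vertex of larger height.
\end{proof}

The last proof quotes two classical facts about an Artin algebra $B$. If $\findim B$
and $\findim B^{\op}$ are finite, then $\gordim B$ is finite if and only if
$\gordim B^{\op}$ is \cite[Proposition~6.10]{AR2}. If both Gorenstein dimensions
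are finite, then they are equal \cite[Lemma~A]{Za}.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Label the simple $A^{\op}$-module $DS_i$ by $1-i$; a cyclic shift of the labels
does not affect $r$. Then $DM(a,b]=M(-b,-a]$, so the coresolution function of
$A^{\op}$ is $x\mapsto-g(-x)$. By \eqref{eq:pi}, $g$ sends the largest element of
$\pi^{-1}(i)$ to the largest element of $\pi^{-1}(i+r)$. Hence the forest of
$A^{\op}$ contains $r$ disjoint doubly infinite paths. By symmetry, $A$ and
$A^{\op}$ have the same $r$.

Together with the first fact, applied to $B=A$, this shows that condition (2) of
Proposition~\ref{prop:finite} is left-right symmetric. By the second fact,
$\sAus(A)$ and $\sAus(A)^{\op}$ have the same Gorenstein dimension. If
$\gldim A<\infty$, this number is finite and equals both finitistic Gorenstein
dimensions. If $\gldim A=\infty$, the latter agree by Theorem~\ref{thm:A} and
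Lemma~\ref{lem:findim}.
\end{proof}

\section{Examples}\label{sec:examples}

We illustrate the two cases of Theorem~\ref{thm:A} on algebras from \cite{GHJ}.

\begin{example}
Let $[d_0,\dots,d_5]=[2,3,3,4,4,2]$. Then $h=1$ and $r=2$. Modulo $6$, the floors
are $\{0,1\}$, $\{2,3\}$, $\{4\}$, $\{5\}$, with vertebrae $0$, $3$, $4$, $5$. The
vertex $1$ has height $1$ and is not left, so $\findim A=2$. For $S=M(1,2]$ we have
$P(S)=M(1,4]$, and $\Omega S$, $P(S)$, $S$ have reduced lengths $1$, $2$, $1$. Their
injective dimensions are $\infty$, $2$, $\infty$. Thus $\idim\pstab S=6$, which is
also $\gordim\sAus(A)$ because $r<3$.
\end{example}

\begin{example}
Let $[d_0,\dots,d_3]=[4,4,4,3]$. Then $h=1$ and $r=3$. Modulo $4$, the floors are
$\{1\}$, $\{2\}$, $\{3,4\}$, with vertebrae $1$, $2$, $4$. The only vertex of
height $1$ is left, so $\findim A=1$. For $S=M(3,4]$ we have $P(S)=M(3,6]$, and
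$\Omega S$, $P(S)$, $S$ have reduced lengths $2$, $2$, $0$. Their injective
dimensions are $\infty$, $\infty$, $1$. Thus
$\fingordim\sAus(A)=\idim\pstab S=4$. On the other hand, $M=M(3,5]$ gives the
reduced lengths $1$, $2$, $1$, so $\gordim\sAus(A)=\idim\pstab M=\infty$.
\end{example}

\end{document}
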